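\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bp}{\mathfrak{p}}
\newcommand{\bn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\arsinh}{arsinh}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Multiplicity one below the GRH range]{Effective multiplicity one below the GRH range for almost all Maass--Hecke cuspforms}
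\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under the Grand Riemann Hypothesis, a Maass--Hecke cuspform on the modular surface is determined by its eigenparameter $t$ and its first $O((\log t)^2)$ Hecke eigenvalues. We prove unconditionally that almost every form is determined by $t$ and the eigenvalues of $T_p$ with $p\le(\log t)^{1.97}$, with a power saving in the number of exceptions. The proof rests on a large values estimate for Rankin--Selberg coefficients in which both forms vary. It uses the variance of the Kuznetsov formula in a range where Kloosterman sums to different moduli interact.

We also prove an analogue of Linnik's theorem on the least non-residue: the primes $p\le t^\eps$ suffice for all but $O_\eps(\log\log T)$ forms with $t\le T$. This result extends to arbitrary number fields.
\end{abstract}
\maketitle

\section{Introduction}

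Let $\Delta$ be the Laplace--Beltrami operator on $\X=\PSL_2(\Z)\backslash\mathbb H$. Fix an orthonormal basis of $L^2_{\rm cusp}(\X)$ made of joint eigenfunctions of $\Delta$ and the Hecke operators $T_n$. By a Maass--Hecke cuspform we mean a member $\phi$ of this basis, of either parity. Its eigenparameter $t_\phi>0$ and its normalized Hecke eigenvalues are given by
\[
-\Delta\phi=(\tfrac14+t_\phi^2)\phi,\qquad T_n\phi=\lambda_\phi(n)\phi .
\]
By Weyl's law, the number of forms with $t_\phi\le T$ is asymptotic to $T^2/12$.

Jung and Lee \cite{JL} ask how large a joint eigenspace of $\Delta$ and finitely many Hecke operators can be, and how many Hecke operators make it one-dimensional. They show that $O(T^{4/\alpha+\eps})$ forms with eigenparameter in $[T,T+1]$ can share their eigenvalues at all $p<(\log T)^\alpha$. Improving on Huntley \cite{Hun}, they also show that the operators $T_n$ with $n<\eta t$ separate the forms of eigenparameter $t$, for any fixed $\eta>0$ and large $t$. The conditional bounds are much smaller. The Lindel\"of Hypothesis for Rankin--Selberg $L$-functions replaces $\eta t$ by $t^\eps$, and the Grand Riemann Hypothesis (GRH) replaces it by $O((\log t)^2)$ \cite{Sar}.

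Our main result is that almost every form does better than the GRH bound. Call $\phi'$ a \emph{neighbor} of $\phi$ if $\phi'\ne\phi$ and $|t_\phi-t_{\phi'}|\le1$. Put
\[
E(T,y)=\#\{\phi:\ t_\phi\le T,\ \phi\text{ has a neighbor }\phi'\text{ with }\lambda_{\phi'}(p)=\lambda_\phi(p)\text{ for all }p\le y\}.
\]
Then $E(T,y)$ bounds the sum of the dimensions of all joint eigenspaces of $\Delta$ and $\{T_p\}_{p\le y}$ that have dimension at least two and eigenparameter at most $T$.

\begin{theorem}\label{thm:main}
Let $\delta=10^{-4}$. Then
\[
E\big(T,(\log T)^{1.97}\big)\ll T^{2-\delta}.
\]
In fact, all but $O(T^{2-\delta})$ forms $\phi$ with $t_\phi\le T$ are determined by $t_\phi$ and the numbers $\lambda_\phi(p)$ with $p\le(\log t_\phi)^{1.97}$.
\end{theorem}

We deduce this from an orthogonality statement. It holds simultaneously for all neighbors of $\phi$, and a typical $\phi$ has about $t_\phi$ of them.

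\begin{theorem}\label{thm:orth}
Fix $\kappa>0$ and let $y=(\log T)^{1.97}$. For all but $O_\kappa(T^{2-\delta})$ forms $\phi$ with $T\le t_\phi\le2T$, every neighbor $\phi'$ of $\phi$ satisfies
\[
\Big|\sum_{y/2<p\le y}\lambda_\phi(p)\lambda_{\phi'}(p)\Big|\le\kappa\sum_{y/2<p\le y}\big(1+\lambda_{\phi'}(p)^2\big).
\]
\end{theorem}

With a smooth weight and a factor $\log p$, GRH and the explicit formula bound the sum on the left by $O(\sqrt y\log T)$. This shows no cancellation when $y<(\log T)^2$.

If only signs are recorded, we obtain the correct order of magnitude for the number of primes needed.

\begin{corollary}\label{cor:signs}
There is a set $S$ of $O(\log T)$ primes $p\le(\log T)^{1.97}$ with the following property. After removing $O(T^{2-\delta})$ of the forms with $T\le t_\phi\le 2T$, any two remaining neighbors satisfy $\lambda_\phi(p)\lambda_{\phi'}(p)<0$ for some $p\in S$. Every set with this property has $\gg\log T$ elements.
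\end{corollary}

With more Hecke operators the exceptional set becomes very thin, as in Linnik's theorem on the least quadratic non-residue \cite{Lin}.

\begin{theorem}\label{thm:linnik}
Fix $\alpha>4$ and $\eps>0$. Then
\[
E\big(T,(\log T)^\alpha\big)\ll T^{\frac6{\alpha-1}+\eps}\qquad\text{and}\qquad E(T,T^\eps)\ll1 .
\]
Moreover, all but $O_\eps(\log\log T)$ forms $\phi$ with $t_\phi\le T$ are determined by $t_\phi$ and the $\lambda_\phi(p)$ with $p\le t_\phi^\eps$.
\end{theorem}

\begin{remark}
The results of Duke and Kowalski \cite{DK}, Humphries and Thorner \cite{HT}, and Jung and Lee \cite{JL} on Linnik's problem fix one form and bound the number of forms that agree with it. These bounds are small powers of the conductor, so they do not show that any eigenspace is one-dimensional. For that we let both forms vary. Determination of forms by signs was studied by Kowalski, Lau, Soundararajan and Wu \cite{KLSW}.
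\end{remark}

\begin{remark}
We do not remove the exceptional sets. In particular, we do not improve the bound of \cite{JL} that holds for every form, and we prove nothing about the multiplicities of $\Delta$ alone. The constants $1.97$ and $10^{-4}$ have not been optimized.
\end{remark}

\subsection{Generalization to number fields}
Let $F$ be a number field. Let $\mathcal A(Q)$ be the set of non-dihedral cuspidal representations of $\PGL_2(\A_F)$ that are unramified at all finite places and have analytic conductor at most $Q$.

\begin{theorem}\label{thm:F}
Fix $\eps>0$. There are only $O_{F,\eps}(1)$ representations $\pi\in\mathcal A(Q)$ for which some $\pi'\in\mathcal A(Q)$ with $\pi'\not\cong\pi$ satisfies $\lambda_{\pi'}(\bp)=\lambda_\pi(\bp)$ whenever $N\bp\le Q^\eps$.
\end{theorem}

For $F=\Q$ there are no dihedral forms of level one, so this contains the second estimate of Theorem \ref{thm:linnik}.

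\subsection{Sketch proofs}

\subsubsection{The variance of the Kuznetsov formula}
As in \cite{Lin,DK}, we amplify agreement at the primes $p\le y=(\log T)^\alpha$ by a probability measure $\nu$ on $y$-smooth integers of size $X$. Its support has about $X^{1-1/\alpha}$ elements. There are about $T^3$ pairs of neighbors, so we expect
\[
\sum_{\phi,\phi'}\Big|\sum_n\nu(n)\lambda_\phi(n)\lambda_{\phi'}(n)\Big|^2\approx T^3X^{-(1-1/\alpha)}.
\]
This must be smaller than $T^2$. For $\alpha<2$ we therefore need $X>T^2$.

To study such sums we square the Kuznetsov formula for a window of length one and average over the position of the window. This idea comes from the work of Sarnak \cite{Sar} and of Li and Sarnak \cite{LS} on the number variance. It produces products $S(m,n;c_1)S(m,n;c_2)$ with $c_1,c_2\le X/T$ and $|c_1-c_2|\le X/T^2$. There are two difficulties.

First, the terms $\phi=\phi'$ are now present and contribute $T^2$. They correspond to fractions of small denominator in the terms $c_1=c_2$. We subtract from $\nu$ its major arc approximation, much as small conductors are removed in the dispersion method \cite{Dra}. The convexity bound shows that this hardly changes the inner sum when $\phi\ne\phi'$.

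Second, terms with $c_1\ne c_2$ appear exactly when $X>T^2$. We find cancellation in the sum over $m,n$ by factoring $n$ and applying H\"older's inequality, following Karatsuba \cite{Kar}, together with a bound for sums of products of Kloosterman sums \cite{FKM}. This requires the smooth numbers to spread over more than $\sqrt{c_1c_2}$ classes modulo $c_1c_2$, although fewer than $\sqrt{c_1c_2}$ of them lie below $c_1c_2$. We prove that they do on average. The reason is that an integer has few representations as a difference of two values of $c(c+h)$.

\subsubsection{Functoriality and the exceptional set}
Theorems \ref{thm:linnik} and \ref{thm:F} are easier. If $\lambda_\pi(\bp)=\lambda_{\pi'}(\bp)$, then
\begin{equation}\label{eq:one}
\lambda_{\pi\boxtimes\pi'}(\bp)-\lambda_{\sym^2\pi}(\bp)=1 .
\end{equation}
So one of two representations, on $\GL_4$ or $\GL_3$, has biased coefficients at small primes. We count these by the method of \cite{DK,JL} and by the log-free density estimate of Thorner and Zaman \cite{TZ}.

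\section{Preliminaries}

The parameter $T$ is large. In proofs, $\eps$ denotes an arbitrarily small positive number that may change from line to line. We write $U\lesssim V$ for $U\ll_\eps T^\eps V$. A quantity is \emph{negligible} if it is $O_A(T^{-A})$ for every $A$. We put $e(z)=e^{2\pi iz}$. We use the divisor bound freely, often in the form $\sum_{c\le M}(n,c)\lesssim M$ for $0<|n|\le T^{O(1)}$.

\subsection{Kloosterman sums}
We use Weil's bound $S(m,n;c)\ll c^{1/2+\eps}(m,n,c)^{1/2}$, twisted multiplicativity in $c$, and the identity $S(m\ell,n;c)=S(m,\ell n;c)$ for $(\ell,c)=1$. Let $\Kl(u;p)=p^{-1/2}S(u,1;p)$. If $b_1,\dots,b_4\in\mathbb F_p^\times$ and one of them differs from the other three, then by \cite[Corollary 1.6 and \S3]{FKM}
\begin{equation}\label{eq:FKM}
\sum_{u\bmod p}\ \prod_{i=1}^4\Kl(b_iu;p)\ll\sqrt p ,
\end{equation}
with an absolute implied constant.

\subsection{The Kuznetsov formula}
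For $T/2\le t\le3T$ let $h_t(r)=e^{-(r-t)^2}+e^{-(r+t)^2}$. For $m,n\ge1$, the Kuznetsov formula \cite[Theorem 16.3]{IK} reads
\begin{equation}\label{eq:kuz}
\mathcal D_t(m,n):=\int h_t(t_\pi)\lambda_\pi(m)\lambda_\pi(n)\,d\pi=\mathbf 1_{m=n}N_t+\mathcal K_t(m,n),
\end{equation}
where $N_t=2\pi^{-3/2}t+O(e^{-t})$ and
\[
\mathcal K_t(m,n)=\sum_{c\ge1}\frac{S(m,n;c)}c\mathcal J_t\Big(\frac{4\pi\sqrt{mn}}c\Big),\qquad
\mathcal J_t(x)=\frac{2i}\pi\int_\R J_{2ir}(x)\frac{rh_t(r)}{\cosh\pi r}\,dr .
\]
Here $d\pi$ is a positive measure on the cuspidal and Eisenstein spectrum, and all $\lambda_\pi(n)$ are real. A cuspform $\phi$ has mass $\gg t_\phi^{-\eps}$ \cite{Iwa}. With this lower bound, the spectral large sieve \cite[Theorem 2]{DI} gives
\begin{equation}\label{eq:DI}
\sum_{t_\phi\le2T}\Big|\sum_{n\le T^2}b_n\lambda_\phi(n)\Big|^2\lesssim T^2\sum_n|b_n|^2 .
\end{equation}

We need the following standard description of $\mathcal J_t$. Put
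\[
\Phi(x,t)=\sqrt{x^2+4t^2}-2t\arsinh(2t/x),
\]
so that $\partial_t\Phi=-2\arsinh(2t/x)$ and $x\partial_x\Phi=\sqrt{x^2+4t^2}$.

\begin{lemma}\label{lem:bessel}
If $x\le T^{1-\eps}$, then $\mathcal J_t(x)\ll_A T^{-A}\min(1,x^{2/3})$. If $T^{1-\eps}\le x\le T^3$, then up to a negligible error
\[
\mathcal J_t(x)=Tx^{-1/2}\Re\big(e^{i\Phi(x,t)}W(x,t)\big),\qquad (x\partial_x)^i(t\partial_t)^jW\ll_{i,j}T^{\eps(1+i+j)} .
\]
\end{lemma}

\begin{proof}
The Mehler--Sonine formula gives
\[
J_{2ir}(x)-J_{-2ir}(x)=-\frac{4i}\pi\sinh(\pi r)\int_0^\infty\cos(x\cosh v)\cos(2rv)\,dv .
\]
Integrating over $r$, we get
\[
\mathcal J_t(x)=4\pi^{-3/2}\,\Re\int_\R e^{ix\cosh v-2itv}(t-iv)e^{-v^2}\,dv+O(e^{-t}).
\]
We may cut the integral off smoothly where $|v|$ is a small multiple of $\log T$. For $x\le T^{1-\eps}$ the phase then has derivative $\asymp T$, so the integral is negligible. For $x\le1$, moving the $r$-integral to $\Im r=-3/8$ also gives $\mathcal J_t(x)\ll Tx^{3/4}$. The first claim follows from these two bounds.

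For $x\ge T^{1-\eps}$ put $v=\arsinh(2t/x)+u$. The phase becomes
\[
\Phi(x,t)+\sqrt{x^2+4t^2}\,(\cosh u-1)+2t(\sinh u-u).
\]
Its $u$-derivative has size at least $x|u|$. Integration by parts lets us cut off smoothly at $|u|\le T^\eps x^{-1/2}$. Differentiation under the remaining integral gives the bounds for $W$.
\end{proof}

\subsection{Automorphic $L$-functions}\label{ss:L}
The Satake parameters of a cuspidal representation of $\PGL_2(\A_F)$ at $\bp$ have size at most $N\bp^{7/64}$ \cite{BB}. By \cite{Li}, a Rankin--Selberg $L$-function is $O(C^\eps)$ on $\Re s=1+\eps$, and so is its residue at $s=1$. Here $C$ bounds the conductors of the two factors. The convexity bound therefore holds for these $L$-functions.

Let $\pi,\pi'\in\mathcal A(Q)$. Then $\sym^2\pi$ is cuspidal on $\GL_3$ \cite{GJ}, and it determines $\pi$ up to a twist \cite[Theorem 4.1.2]{Ram}. If $\pi'$ is not a twist of $\pi$, then $\pi\boxtimes\pi'$ is cuspidal on $\GL_4$ \cite[Theorem M]{Ram}. The exterior squares of its Satake parameters are the Satake parameters of $\sym^2\pi\boxplus\sym^2\pi'$. So by \cite{JS} it determines the pair $\{\sym^2\pi,\sym^2\pi'\}$. A character that twists one member of $\mathcal A(Q)$ into another is quadratic and unramified at all finite places, and $F$ has finitely many such characters. Hence \emph{each of $\sym^2\pi$ and $\pi\boxtimes\pi'$ determines $\pi$ up to $O_F(1)$ possibilities.}

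\section{Spectral large sieve for pairs of cuspforms}\label{sec:pairs}

In this section and the next we put
\[
y=(\log T)^{1.97},\qquad \theta=1-\frac1{1.97}=\frac{97}{197},\qquad k=\Big\lfloor\frac{65}{32}\,\frac{\log T}{\log y}\Big\rfloor,\qquad X=y^k ,
\]
and
\[
C=X/T=T^{33/32+o(1)},\qquad H=X/T^2=T^{1/32+o(1)} .
\]
Let $\cP$ be the set of primes in $(y/2,y]$, and let $P=\#\cP$. Note that $P/k\asymp y^\theta$ and $e^{O(k)}=T^{o(1)}$.

Fix $c_0>0$, and let $\cP_1,\dots,\cP_k$ be disjoint subsets of $\cP$ with $\#\cP_i\ge c_0y^\theta$. Let $\nu$ be the uniform probability measure on the products $p_1\cdots p_k$ with $p_i\in\cP_i$. It is supported on squarefree integers in $[2^{-k}X,X]$, and
\begin{equation}\label{eq:l2}
\|\nu\|_2^2\lesssim X^{-\theta}\lesssim T^{-1-1/6304}.
\end{equation}
Implied constants may depend on $c_0$, but not on the sets $\cP_i$.

\begin{proposition}\label{prop:pairs}
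Let $V\ge T^{-1/5}$. The number of pairs of neighbors $(\phi,\phi')$ with $T\le t_\phi\le2T$ and
\[
\Big|\sum_n\nu(n)\lambda_\phi(n)\lambda_{\phi'}(n)\Big|\ge V
\]
is $\lesssim V^{-2}T^{2-1/6304}$.
\end{proposition}

The proof occupies the rest of this section. We begin with two facts about moduli. Call $g$ \emph{bad} if $p^2\mid g$ for every prime $p>y$ dividing $g$. Let $c^\flat$ be the largest bad divisor of $c$. Then $c/c^\flat$ is squarefree, coprime to $c^\flat$, and has no prime factor $\le y$. Since $\sum_{p\le y}p^{-1/2}=o(\log T)$, an Euler product gives
\begin{equation}\label{eq:bad}
\sum_{g\le T^3,\ g\text{ bad}}g^{-1/2}\lesssim1 .
\end{equation}
Next, $p/(\#\cP_i)^2\ll y^{1-2\theta}$ for $p\in\cP$, and $1-2\theta<1/50$. Writing $(m,n,c)=\sum_{f\mid(m,n,c)}\varphi(f)$, we obtain
\begin{equation}\label{eq:gcd}
\sum_{m,n}\nu(m)\nu(n)(m,n,c)\le\prod_{i\le k}\ \prod_{p\in\cP_i,\ p\mid c}\Big(1+\frac p{(\#\cP_i)^2}\Big)\le(c^\flat)^{1/50}.
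\end{equation}

\subsection{Removing the major arcs}
Put $R=T^{1/400}$ and $Y=XT^{-1/8}$. Let $\mathcal F\subset\Q/\Z$ be the set of fractions of denominator at most $R$. Fix a smooth $\psi\ge0$ supported in $[-1,1]$ with $\int\psi=1$, and define
\[
\nu^\sharp(n)=\sum_m\nu(m)\frac1Y\psi\Big(\frac{n-m}Y\Big)\sum_{\beta\in\mathcal F}e(\beta(m-n)),\qquad a=\nu-\nu^\sharp .
\]
These functions are real and supported in $[2^{-k-1}X,2X]$. We have $\|\nu^\sharp\|_1\ll R^2$ and $\|\nu^\sharp\|_2\ll R^2Y^{-1/2}$. In particular \eqref{eq:l2} also holds for $a$.

For a finitely supported $b$ write $\widehat b_\tau(\xi)=\sum_nb(n)n^{i\tau}e(n\xi)$.

\begin{lemma}\label{lem:major}
Let $|\tau|\le T^{0.11}$.
\begin{enumerate}
\item For all $\xi$ and $A$ we have $\widehat{\nu^\sharp_\tau}(\xi)\ll_A\sum_{\beta\in\mathcal F}(1+Y\|\xi-\beta\|)^{-A}$. This is negligible if $\xi\notin\mathcal F$ is a fraction of denominator at most $T^{3/2}$.
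\item If $\xi\in\mathcal F$, then $\widehat a_\tau(\xi)\lesssim T^{-0.015}$.
\item If $T\le t_\phi\le2T$ and $\phi'$ is a neighbor of $\phi$, then $\sum_n\nu^\sharp(n)\lambda_\phi(n)\lambda_{\phi'}(n)\ll T^{-1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the support of $\nu$ we have $|\tau|Y/m\lesssim T^{-0.015}$. So $u\mapsto\psi(u)(m+Yu)^{i\tau}$ has bounded derivatives, and its integral is $m^{i\tau}+O(|\tau|Y/m)$. Poisson summation in $n$ gives (1) and (2).

For (3), let $\beta\in\mathcal F$ have denominator $d$, and put $D(s)=\sum_n\lambda_\phi(n)\lambda_{\phi'}(n)e(-\beta n)n^{-s}$. Write $n=n_0n_1$ with $n_0\mid d^\infty$ and $(n_1,d)=1$, and expand $e(-\beta n_0n_1)$ in Dirichlet characters of $n_1$. This gives
\[
D(s)=\sum_{\chi\bmod d}\ \sum_{n_0\mid d^\infty}\frac{\gamma_\chi(n_0)\lambda_\phi(n_0)\lambda_{\phi'}(n_0)}{n_0^s}\cdot\frac{L^{(d)}(s,\phi\times\phi'\otimes\chi)}{L(2s,\chi^2)},\qquad|\gamma_\chi(n_0)|\le1,
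\]
where $L^{(d)}$ omits the Euler factors at $p\mid d$. The forms are distinct and of level one, so $\phi$ is not a twist of $\phi'$. Hence $D(s)$ is holomorphic for $\Re s>1/2$.

As $|t_\phi-t_{\phi'}|\le1$, the Rankin--Selberg $L$-function has conductor $\ll d^4T^2(1+|s|)^4$. By convexity and the $7/64$ bound, $D(s)\lesssim d^2T^{1/2}(1+|s|)^{1+\eps}$ on $\Re s=1/2+\eps$. On this line the Mellin transform of $u\mapsto Y^{-1}\psi((u-m)/Y)$ is $\lesssim X^{-1/2}(1+|s|Y/X)^{-3}$. By Mellin inversion the sum in (3) is
\[
\lesssim R^4(X/Y)^2(T/X)^{1/2}\ll T^{-0.255}.\qedhere
\]
\end{proof}

\subsection{The variance of the Kuznetsov formula}
Fix a smooth $w\ge0$ supported in $[1/2,3]$ and equal to $1$ on $[3/4,5/2]$. Put
\begin{align*}
\mathcal Q&=\int w(t/T)\sum_{m,n}a(m)a(n)\mathcal D_t(m,n)^2\,dt\\
&=\int w(t/T)\iint h_t(t_\pi)h_t(t_{\pi'})\Big(\sum_na(n)\lambda_\pi(n)\lambda_{\pi'}(n)\Big)^2d\pi\,d\pi'\,dt .
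\end{align*}
The last integrand is non-negative. By Lemma \ref{lem:major}(3), each pair counted in Proposition \ref{prop:pairs} contributes $\gg T^{-\eps}V^2$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\mathcal Q\lesssim T^{2-1/6304}.
\end{equation}

Insert \eqref{eq:kuz}. By Lemma \ref{lem:bessel} and Weil's bound, the moduli $c>CT^\eps$ make a negligible contribution. For the other moduli, integration by parts shows that $\int w(t/T)N_t\mathcal J_t(4\pi n/c)\,dt$ is negligible unless $c\le HT^\eps$. In that case it is $\lesssim T^2$. Hence all terms containing $N_t$ contribute
\[
\lesssim(T^3+T^2H)\|a\|_2^2\lesssim T^{2-1/6304}.
\]
What remains is
\begin{equation}\label{eq:rest}
\sum_{c_1,c_2\le CT^\eps}\ \sum_{m,n}a(m)a(n)\frac{S(m,n;c_1)S(m,n;c_2)}{c_1c_2}I_{c_1,c_2}(mn),
\end{equation}
where
\[
I_{c_1,c_2}(r)=\int w(t/T)\,\mathcal J_t\Big(\frac{4\pi\sqrt r}{c_1}\Big)\mathcal J_t\Big(\frac{4\pi\sqrt r}{c_2}\Big)dt .
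\]

\begin{lemma}\label{lem:I}
Let $c_1,c_2\le CT^\eps$ and $4^{-k-1}X^2\le r\le4X^2$. Then $I_{c_1,c_2}(r)\lesssim T^2\sqrt{c_1c_2}/C$, and $I_{c_1,c_2}(r)$ is negligible unless $|c_1-c_2|\le HT^\eps$. If $c_1,c_2>T^{0.98}$, then up to a negligible error
\[
I_{c_1,c_2}(r)=\int_{|\tau|\le T^{0.11}}r^{i\tau}\widetilde I_{c_1,c_2}(\tau)\,d\tau,\qquad\text{where}\quad\int|\widetilde I_{c_1,c_2}(\tau)|\,d\tau\lesssim T^2 .
\]
\end{lemma}

\begin{proof}
Put $x_i=4\pi\sqrt r/c_i$ and apply Lemma \ref{lem:bessel}. The first bound follows at once. The phases are $\Phi(x_1,t)\pm\Phi(x_2,t)$ and their negatives. Up to factors $T^\eps$, the first $t$-derivative has size $T|x_1^{-1}\pm x_2^{-1}|$, and the $j$-th is $\ll T^{2-j}|x_1^{-1}\pm x_2^{-1}|$. So the integral is negligible unless $|c_1\pm c_2|\le HT^\eps$.

For $c_1,c_2>T^{0.98}$ only the difference of the phases survives. Its derivatives of positive order with respect to $\log r$ are
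\[
\ll|x_1-x_2|\lesssim Z:=\frac{C^2}{c_1c_2}\lesssim T^{0.1025}.
\]
Multiply the main term by a smooth cutoff in $\log r$, of length $O(\log T)$, and call the result $f(\log r)$. Let $\widetilde I_{c_1,c_2}$ be the Fourier transform of $f$. It decays rapidly for $|\tau|>ZT^\eps$. By Cauchy--Schwarz and Plancherel,
\[
\|\widetilde I_{c_1,c_2}\|_1\ll\|f\|_2^{1/2}\|f'\|_2^{1/2}\lesssim\frac{T^2\sqrt{c_1c_2}}C\,Z^{1/2}=T^2.\qedhere
\]
\end{proof}

By Weil's bound, $|S(m,n;c_1)S(m,n;c_2)|\lesssim\sqrt{c_1c_2}\,((m,c_1)+(m,c_2))$. So the terms of \eqref{eq:rest} with $\min(c_1,c_2)\le T^{0.98}$ contribute
\[
\lesssim\frac{T^2}C\,HT^{0.98}\|a\|_1^2\ll T^{1.99}.
\]
For the other terms define the symmetric bilinear form
\[
B_\tau(b,b';c_1,c_2)=\sum_{m,n}b(m)b'(n)(mn)^{i\tau}S(m,n;c_1)S(m,n;c_2).
\]
From now on $T^{0.98}<c_1,c_2\le CT^\eps$ and $|c_1-c_2|\le H_1:=HT^\eps$, and suprema are over $|\tau|\le T^{0.11}$. By Lemma \ref{lem:I}, the bound \eqref{eq:goal} follows from
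\begin{equation}\label{eq:goal2}
\sum_{c_1,c_2}\frac1{c_1c_2}\sup_\tau|B_\tau(a,a;c_1,c_2)|\lesssim T^{-0.0003}.
\end{equation}
This is the content of Lemmas \ref{lem:equal} and \ref{lem:distinct} below.

\subsection{Equal moduli}

\begin{lemma}\label{lem:equal}
The terms $c_1=c_2$ contribute $\lesssim T^{-0.0003}$ to \eqref{eq:goal2}.
\end{lemma}

\begin{proof}
Write $S(m,n;c)^2=\sum_{d\mid c}K_{c,d}(m,n)$, where
\[
K_{c,d}(m,n)=\sum_{\substack{u,v\in(\Z/c\Z)^\times\\ (u+v,c)=c/d}}e\Big(\frac{m(u+v)+n(\bar u+\bar v)}c\Big).
\]
Both $(u+v)/c$ and $(\bar u+\bar v)/c$ have denominator exactly $d$, and the sum has at most $cd$ terms. By Lemma \ref{lem:major}(2), the divisors $d\le R$ contribute $\lesssim RT^{-0.03}$ to \eqref{eq:goal2}. For $d>R$, Lemma \ref{lem:major}(1) lets us replace $a$ by $\nu$. It remains to bound
\begin{equation}\label{eq:equal}
\sum_c\frac1{c^2}\sum_{d\mid c,\ d>R}\ \sup_\tau\Big|\sum_{m,n}\nu(m)\nu(n)(mn)^{i\tau}K_{c,d}(m,n)\Big| .
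\end{equation}

Suppose first that $c^\flat>R^{1/4}$. By M\"obius inversion,
\[
K_{c,d}(m,n)=\sum_{\ell\mid d}\mu(d/\ell)\,\frac\ell c\sum_{j\bmod c/\ell}S(m+j\ell,n;c)^2 .
\]
For $f\mid(n,c)$, the mean of $f\,\mathbf 1_{f\mid m+j\ell}$ over $j$ is $(f,\ell)$ if $(f,\ell)\mid m$, and zero otherwise. In both cases it is at most $(m,n,c)$. So Weil's bound gives $K_{c,d}(m,n)\lesssim c\,(m,n,c)$. By \eqref{eq:gcd} and \eqref{eq:bad}, these $c$ contribute to \eqref{eq:equal}
\[
\lesssim\sum_{R^{1/4}<g\le T^3,\ g\text{ bad}}g^{-0.98}\lesssim R^{-0.12}=T^{-0.0003}.
\]

Now suppose that $g=c^\flat\le R^{1/4}$. Then $q=(d,c/g)$ is at least $R^{3/4}$, and it is coprime to $mn$. By the Chinese remainder theorem, $K_{c,d}(m,n)$ is the product of three factors:
\begin{itemize}
\item a sum of at most $g^2$ terms of the form $e((u'm+v'n)/g)$;
\item the number $\varphi(c/gq)$;
\item the product $\prod_{p\mid q}K_p(\xi_pmn)$, where $K_p(r)=S(r,1;p)^2-p+1$ and the units $\xi_p$ do not depend on $m,n$.
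\end{itemize}
The sum $\sum_{r\in\mathbb F_p^\times}\chi(r)K_p(r)$ equals $p-2$ for trivial $\chi$. For other $\chi$ it is the product of two Gauss sums and a Jacobi sum, so it has size at most $p^{3/2}$. Hence the third factor, as a matrix indexed by $m,n\in(\Z/q\Z)^\times$, has operator norm at most $q^{3/2}$. The inner sum in \eqref{eq:equal} therefore has size at most
\[
c\,g\,q^{1/2}\rho(q),\qquad\text{where }\rho(q)=\sum_{m\equiv m'\ (q)}\nu(m)\nu(m').
\]
We sum over $c\equiv0\pmod q$, separate the terms $m=m'$, and apply the divisor bound to $m-m'$ in the others. The total is
\[
\lesssim R^{1/4}\sum_{R^{3/4}\le q\le CT^\eps}q^{-1/2}\rho(q)\lesssim R^{1/4}\big(C^{1/2}\|\nu\|_2^2+R^{-3/8}\big)\ll R^{-1/8}.\qedhere
\]
\end{proof}

\subsection{Distinct moduli}
The next lemma shows that any set of integers is spread out modulo most of the numbers $c(c+h)$. Its proof is the counting argument of K\H ov\'ari, S\'os and Tur\'an \cite{KST}. For $T^{0.98}\le M\le CT^\eps$ write
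\[
\E f=\frac1{MH_1}\sum_{M<c_1\le2M}\ \sum_{1\le c_2-c_1\le H_1}f(c_1,c_2).
\]

\begin{lemma}\label{lem:spread}
Let $N\le T^5$, and let $\sigma$ be a probability measure on $[1,N]\cap\Z$ with $\|\sigma\|_\infty\le1/L$. Put $\rho_\sigma(q)=\sum_{\ell\equiv\ell'\ (q)}\sigma(\ell)\sigma(\ell')$. Then
\[
\E\,\rho_\sigma(c_1c_2)\lesssim\frac1L+\frac N{M^3\sqrt L}.
\]
\end{lemma}

\begin{proof}
The terms $\ell=\ell'$ give $O(1/L)$. In the other terms, $|\ell-\ell'|$ lies in one of the sets
\[
\mathcal Z=\{fc(c+h):\ M<c\le2M\},\qquad 1\le h\le H_1,\quad 1\le f\le N/M^2 .
\]
It suffices to show that $U=\sum_\ell\sigma(\ell)\sum_{z\in\mathcal Z}\sigma(\ell-z)$ is $\lesssim L^{-1/2}$ for each such set. By Cauchy--Schwarz,
\[
U^2\le\sum_\ell\sigma(\ell)\Big(\sum_{z\in\mathcal Z}\sigma(\ell-z)\Big)^2\le\frac UL+\frac1L\sum_{\ell'\ne\ell''}\sigma(\ell')\sigma(\ell'')\,\#\{(z,z')\in\mathcal Z^2:\ z-z'=\ell'-\ell''\}.
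\]
Since $z-z'=f(c-c')(c+c'+h)$, the last count is $\lesssim1$. Also $U\le1$. Hence $U^2\lesssim1/L$.
\end{proof}

\begin{lemma}\label{lem:distinct}
The terms $c_1\ne c_2$ contribute $\lesssim T^{-0.003}$ to \eqref{eq:goal2}.
\end{lemma}

\begin{proof}
\emph{Step 1: the terms containing $\nu^\sharp$.}
Dropping the moduli from the notation, we have $B_\tau(a,a)=B_\tau(\nu,\nu)-B_\tau(\nu^\sharp,2\nu-\nu^\sharp)$. Open both Kloosterman sums in the last term. The variable $m$ appears with a frequency $u_1/c_1+u_2/c_2$. This is a multiple of $1/[c_1,c_2]$, and each value occurs at most $(c_1,c_2)\le H_1$ times. By Lemma \ref{lem:major}(1),
\[
B_\tau(\nu^\sharp,2\nu-\nu^\sharp)\ll R^4\Big(H_1+\frac{c_1c_2}Y\Big)\ll T^{1/5}.
\]
These terms contribute $O(T^{-1/2})$ to \eqref{eq:goal2}.

Put $\Sigma=(c_1c_2)^{-1/2}\sup_\tau|B_\tau(\nu,\nu;c_1,c_2)|$. By symmetry and a dyadic decomposition, the rest contributes $\lesssim H\max_M\E\Sigma$. Since $1/32=0.03125$, it suffices to prove that
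\begin{equation}\label{eq:ESigma}
\E\Sigma\lesssim T^{-0.035}.
\end{equation}
Write $c_1c_2=gq$ with $g=(c_1c_2)^\flat$, and put $G=T^{1/14}$.

\emph{Step 2: the pairs with $g>G$.}
By Weil's bound, Cauchy--Schwarz and \eqref{eq:gcd}, we have $\Sigma\lesssim(c_1^\flat c_2^\flat)^{1/100}\le g^{1/100}$. The congruence $c(c+h)\equiv0\pmod g$ has $\lesssim(g,h)$ solutions. So for a given $g\le M$ we have $\E\mathbf 1_{g\mid c_1c_2}\lesssim1/g$. By \eqref{eq:bad}, the pairs with $G<g\le M$ contribute $\lesssim G^{-0.49}=T^{-0.035}$ to $\E\Sigma$.

Suppose that $g>M$. Since $g\le(c_1,c_2)^2c_1^\flat c_2^\flat$, one of the $c_i^\flat$ exceeds $M^{1/2}/H_1\ge T^{0.45}$. By \eqref{eq:bad} such pairs form a proportion $\ll T^{-0.22}$, and they contribute $\ll T^{-0.19}$.

\emph{Step 3: H\"older's inequality.}
Now let $g\le G$. Choose $j$ so that
\[
N:=Xy^j=M^{12/5}T^{o(1)} .
\]
Then $0<j<k$. Factor $n=n'b$, where $n'=p_1\cdots p_j$ and $b=p_{j+1}\cdots p_k$. We regard $m,n',b$ as independent random variables. The variable $b$ is uniform on a set $\mathcal S$ with
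\[
\#\mathcal S\ge(X^2/N)^\theta T^{-o(1)}\ge T^{3/4}.
\]
Let $\sigma$ be the law of $mn'$. An integer has at most $2^j$ representations as $mn'$, so $\|\sigma\|_\infty\lesssim N^{-\theta}$. Lemma \ref{lem:spread} gives
\begin{equation}\label{eq:spread}
M\,\E\rho_\sigma(c_1c_2)\lesssim MN^{-\theta}+M^{-2}N^{1-\theta/2}\ll M^{-0.18}\le T^{-0.1764}.
\end{equation}

Write $m=m_0m_1$ with $m_0=(m,c_1c_2)$. Then $m_0\mid g$, and $(m_1,c_1c_2)=1$ because $m$ is squarefree. Hence $S(m,n;c_i)=S(m_0,m_1n'b;c_i)$. Fix $m_0$ and $\tau$. For $u$ modulo $c_1c_2$ put
\begin{gather*}
F(u)=\frac1{\#\mathcal S}\sum_{b\in\mathcal S}b^{i\tau}\,\frac{S(m_0,ub;c_1)S(m_0,ub;c_2)}{\sqrt{c_1c_2}},\\
\omega(u)=\PP\big((m,c_1c_2)=m_0,\ m_1n'\equiv u\ (c_1c_2)\big).
\end{gather*}
We have $\sum_u\omega(u)^2\le\rho_\sigma(c_1c_2)$. The part of $(c_1c_2)^{-1/2}B_\tau(\nu,\nu)$ belonging to $m_0$ therefore has size at most
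\begin{equation}\label{eq:holder}
\sum_u\omega(u)|F(u)|\le\PP\big((m,c_1c_2)=m_0\big)^{1/2}\rho_\sigma(c_1c_2)^{1/4}\Big(\sum_{u\bmod c_1c_2}|F(u)|^4\Big)^{1/4}.
\end{equation}

\emph{Step 4: the complete sum.}
Each prime $p\mid q$ exceeds $y$ and divides $c_1c_2$ exactly once. So
\[
\frac{S(m_0,v;c_1)S(m_0,v;c_2)}{\sqrt{c_1c_2}}=\Theta(v)\prod_{p\mid q}\Kl(\xi_pv;p),
\]
where the $\xi_p$ are units, $\Theta$ has period $g$, and $|\Theta|^2\lesssim(m_0,c_1)(m_0,c_2)$.

Let $\mathbf b=(b_1,\dots,b_4)\in\mathcal S^4$. If some $b_i$ differs from the other three, take the first such $i$ and put $D(\mathbf b)=\prod_{i'\ne i}(b_i-b_{i'})$. Otherwise put $D(\mathbf b)=0$; this happens for at most $3(\#\mathcal S)^2$ tuples. Expand $|F(u)|^4$ and factor the sum over $u$. We estimate it trivially modulo $g$ and modulo the primes dividing $(q,D(\mathbf b))$, and we use \eqref{eq:FKM} at the other primes. Since $g\sqrt q\ll M\sqrt G$, this gives
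\[
\sum_u|F(u)|^4\lesssim(m_0,c_1)^2(m_0,c_2)^2M\sqrt G\,\Lambda,\qquad\Lambda=\frac1{(\#\mathcal S)^4}\sum_{\mathbf b}\big(c_1c_2,D(\mathbf b)\big)^{1/2},
\]
uniformly in $\tau$. Insert this in \eqref{eq:holder} and sum over $m_0\mid g$. We obtain
\begin{equation}\label{eq:Sigma}
\Sigma\lesssim\Omega^{1/2}\Lambda^{1/4}\big(M\sqrt G\,\rho_\sigma(c_1c_2)\big)^{1/4},\qquad\Omega=\sum_m\nu(m)(m,c_1)(m,c_2).
\end{equation}

\emph{Step 5: averaging over the moduli.}
For $D\ne0$ we have $(c_1c_2,D)^{1/2}\le(c_1,D)+(c_2,D)$. Therefore
\[
\E\Lambda\lesssim1+M/(\#\mathcal S)^2\ll1 .
\]
If $g\le G$, then $f_i=(m,c_i)$ is at most $G$. For given $f_1,f_2\le G$, the conditions $f_i\mid c_i$ force $(f_1,f_2)\mid c_2-c_1$. Once $c_2-c_1$ is chosen, they fix $c_1$ modulo $[f_1,f_2]\le M$. So they hold for a proportion $O(1/f_1f_2)$ of the pairs. Summing over $f_1,f_2\mid m$ gives $\E(\Omega\mathbf 1_{g\le G})\lesssim1$. Now \eqref{eq:Sigma}, H\"older's inequality and \eqref{eq:spread} give
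\[
\E(\Sigma\mathbf 1_{g\le G})\lesssim\big(T^{1/28-0.1764}\big)^{1/4}\le T^{-0.035}.
\]
This proves \eqref{eq:ESigma}.
\end{proof}

Lemmas \ref{lem:equal} and \ref{lem:distinct} give \eqref{eq:goal2}. The proof of Proposition \ref{prop:pairs} is complete.

\section{Effective multiplicity one}

We keep the notation of \S\ref{sec:pairs}. We first show that almost every form follows the Sato--Tate law $\mu_{ST}$ on $\cP$, to the extent that we need.

\begin{lemma}\label{lem:typical}
All but $O(T^{1.9})$ forms $\phi$ with $t_\phi\le2T$ satisfy
\begin{equation}\label{eq:typical}
\frac P2\le\sum_{p\in\cP}\lambda_\phi(p)^2\le2P,\qquad\sum_{p\in\cP}\lambda_\phi(p)^4\le3P,\qquad\#\Big\{p\in\cP:|\lambda_\phi(p)|\ge\frac1{10}\Big\}\ge\frac{3P}5 .
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be a fixed real polynomial of degree at most $8$ with $\int f\,d\mu_{ST}=0$. Put $j=\lfloor\log T/(4\log y)\rfloor$. The Hecke relations give
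\[
\Big(\sum_{p\in\cP}f(\lambda_\phi(p))\Big)^j=\sum_{n\le T^2}b_n\lambda_\phi(n),
\]
with $b_n$ independent of $\phi$. As polynomials in the $\lambda_\phi(p)$, the $\lambda_\phi(n)$ are orthonormal for the product of the measures $\mu_{ST}$. So $\sum b_n^2$ is the $2j$-th moment of a sum of $P$ independent bounded random variables of mean zero. It is therefore at most $e^{O(j)}(jP)^j$. Fix $\kappa>0$. By \eqref{eq:DI}, the number of $\phi$ with $|\sum_{p\in\cP}f(\lambda_\phi(p))|\ge\kappa P$ is
\[
\lesssim T^2(j/P)^j\lesssim T^{2-\theta/4},
\]
and $\theta/4>0.12$. Apply this to $x^2-1$, to $x^4-2$, and to $(x^4-4x^2+3)^2-3$. For the last one take $\kappa=0.4$, and note that $(x^4-4x^2+3)^2>8.7$ for $|x|\le1/10$ and $3.4/8.7<2/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orth}]
Fix an integer $L$ with $(6/L)^{1/4}\le\kappa$. Partition $\cP$ into $Lk$ blocks whose sizes differ by at most one. Each block has $\asymp_\kappa y^\theta$ elements. Call a block \emph{large} for the pair $(\phi,\phi')$ if the mean of $\lambda_\phi(p)\lambda_{\phi'}(p)$ over the block has absolute value at least $\kappa/2$.

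Suppose that a pair has $k$ large blocks $\cP_1,\dots,\cP_k$. By multiplicativity, the measure $\nu$ built from them satisfies
\[
\Big|\sum_n\nu(n)\lambda_\phi(n)\lambda_{\phi'}(n)\Big|\ge(\kappa/2)^k=T^{o(1)}.
\]
There are at most $2^{Lk}=T^{o(1)}$ choices of $k$ blocks. By Proposition \ref{prop:pairs}, the number of such pairs of neighbors is $\lesssim T^{2-1/6304}$. Discard the first member of each of these pairs, and every $\phi$ that violates \eqref{eq:typical}. This removes $O_\kappa(T^{2-\delta})$ forms.

Let $\phi$ be a remaining form and $\phi'$ any neighbor. The blocks that are not large contribute at most $\kappa P/2$ to the sum in the theorem. The large blocks contain at most $2P/L$ primes. By H\"older's inequality they contribute at most
\[
\Big(\frac{2P}L\Big)^{1/4}(3P)^{1/4}\Big(\sum_{p\in\cP}\lambda_{\phi'}(p)^2\Big)^{1/2}\le\frac\kappa2\sum_{p\in\cP}\big(1+\lambda_{\phi'}(p)^2\big).\qedhere
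\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T\le t_\phi\le2T$, and suppose that $\phi$ satisfies \eqref{eq:typical} and the conclusion of Theorem \ref{thm:orth} with $\kappa=1/4$. If a neighbor had the same Hecke eigenvalues on $\cP$, we would get $\sum_{p\in\cP}\lambda_\phi(p)^2\le P/3$. This contradicts \eqref{eq:typical}. Since $y\le(\log t_\phi)^{1.97}$, summing over dyadic ranges gives both assertions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:signs}]
Keep the forms that satisfy \eqref{eq:typical} and the conclusion of Theorem \ref{thm:orth} with $\kappa=1/3000$. For two such neighbors put $z_p=\lambda_\phi(p)\lambda_{\phi'}(p)$. Then
\[
\sum_{p\in\cP}|z_p|\ge\frac P{500},\qquad\Big|\sum_{p\in\cP}z_p\Big|\le\frac P{1000},\qquad\sum_{p\in\cP}z_p^2\le3P .
\]
So $\sum_{z_p<0}|z_p|\ge P/2000$. By Cauchy--Schwarz, $z_p<0$ for at least $cP$ primes, where $c>0$ is absolute. Choose $\lceil5c^{-1}\log T\rceil$ primes from $\cP$ independently at random. A given pair has $z_p\ge0$ at all of them with probability at most $T^{-5}$. There are $O(T^4)$ pairs, so some choice $S$ works for every pair.

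Conversely, by Weyl's law some interval of length one contains the eigenparameters of $\gg T$ remaining forms. Their sign patterns on $S$ are distinct, so $3^{\#S}\gg T$.
\end{proof}

\section{Bounding the exceptional set}

\subsection{Primes up to a small power of the conductor}
We use the following form of the log-free density estimate of Thorner and Zaman \cite{TZ}. Let $\Pi$ run over the cuspidal representations of $\GL_n(\A_F)$ with central character of finite order and conductor at most $Q$. Then there is $c=c(n,F)$ such that
\begin{equation}\label{eq:TZ}
\sum_\Pi\#\{\rho:\ L(\rho,\Pi)=0,\ \Re\rho\ge\sigma,\ |\Im\rho|\le1\}\ll_{n,F}Q^{c(1-\sigma)}\qquad(1/2\le\sigma\le1).
\end{equation}

In this subsection $\eps$ is fixed and $y=Q^\eps$. Fix a smooth $f\ge0$ supported in $(1/2,1)$ with $\int f=1$. For a function $b$ on prime ideals put
\[
\mathcal M(b)=\frac1{\log y}\sum_\bp b(\bp)\frac{\log N\bp}{N\bp}\,f\Big(\frac{\log N\bp}{\log y}\Big).
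\]

\begin{lemma}\label{lem:bias}
Fix $A$ and $n\ge2$, and let $Q$ be large. Consider the $\Pi$ as above with conductor at most $Q^A$ and Satake parameters of size at most $N\bp^{7/32}$. All but $O(1)$ of them satisfy $|\mathcal M(\lambda_\Pi)|\le1/4$.
\end{lemma}

\begin{proof}
Put $r=K/\log Q$, where $K\ge1$ is a constant to be chosen. By \eqref{eq:TZ}, after removing $O_K(1)$ representations we may assume that every non-trivial zero $\rho$ has $|1-\rho|\ge r$.

The coefficients of the logarithmic derivatives satisfy $2|\Lambda_\Pi(\bn)|\le\Lambda_F(\bn)+\Lambda_{\Pi\times\widetilde\Pi}(\bn)$. The Hadamard factorization gives $-\frac{L'}L(1+r,\Pi\times\widetilde\Pi)\le1/r+O(\log Q)$. Hence $\frac{L'}L(1+r,\Pi)\ll\log Q$. The Hadamard factorization of $L(s,\Pi)$ now gives
\[
\frac r4\sum_\rho\frac1{|1-\rho|^2}\le\sum_\rho\Re\frac1{1+r-\rho}\ll\log Q .
\]
Put $\widehat f(z)=\int f(u)e^{zu}du$, so that $\widehat f(z)\ll e^{\Re z/2}|z|^{-2}$ for $\Re z\le0$. In the explicit formula, the higher prime powers and the trivial zeros contribute $o(1)$. Thus
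\[
\mathcal M(\lambda_\Pi)=-\sum_\rho\widehat f\big((\rho-1)\log y\big)+o(1)\ll\frac1{K\eps^2}+o(1).
\]
The implied constant is independent of $K$, so a large $K$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:F}]
We may assume that $Q$ is large. Let $\pi\not\cong\pi'$ agree at all $\bp$ with $N\bp\le y$. By \eqref{eq:one} and the prime ideal theorem,
\[
\mathcal M(\lambda_\pi\lambda_{\pi'})-\mathcal M(\lambda_{\sym^2\pi})=1+o(1).
\]
If $\pi'$ is not a twist of $\pi$, then $\pi\boxtimes\pi'$ or $\sym^2\pi$ is one of the $O(1)$ exceptions in Lemma \ref{lem:bias}. Suppose that $\pi'=\pi\otimes\chi$. Then $\chi$ is one of finitely many non-trivial quadratic characters, so $\mathcal M(\chi)=o(1)$. At primes we have $\lambda_\pi\lambda_{\pi'}=\chi+\lambda_{\sym^2\pi\otimes\chi}$. Hence $\sym^2\pi\otimes\chi$ or $\sym^2\pi$ is an exception. In all cases, \S\ref{ss:L} leaves $O_{F,\eps}(1)$ possibilities for $\pi$.
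\end{proof}

\subsection{Primes up to a power of the logarithm}

\begin{proof}[Proof of Theorem \ref{thm:linnik}]
The bound $E(T,T^\eps)\ll1$ is Theorem \ref{thm:F} with $F=\Q$ and $Q\asymp T^2$. Applied with $\eps/2$, it shows that $O_\eps(1)$ forms with $\sqrt T<t_\phi\le T$ agree with a neighbor at all $p\le t_\phi^\eps$. Iterating gives the last assertion.

For the first assertion, let $y=(\log T)^\alpha$, let $\cP$ be the set of primes in $(y/2,y]$, and let $P=\#\cP$. Fix a small $\eta>0$ and choose $k$ so that
\[
X=y^k=T^{(6+\eta)\frac\alpha{\alpha-1}+o(1)}.
\]
Let $\mathcal N$ be the set of products of $k$ distinct primes of $\cP$. Then $\#\mathcal N=\binom Pk=T^{6+\eta+o(1)}$.

Let $\phi$ be counted by $E(T,y)$, with neighbor $\phi'$. If $\sum_{p\in\cP}\lambda_\phi(p)^2\ge P/2$, put $\Pi=\phi\boxtimes\phi'$ and $z_p=\lambda_\Pi(p)$. Otherwise put $\Pi=\sym^2\phi$ and $z_p=-\lambda_\Pi(p)$. In both cases
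\[
Z:=\sum_{p\in\cP}z_p\ge P/2,\qquad\sum_{p\in\cP}|z_p|\le3Z,\qquad|z_p|\le B:=4y^{7/32}.
\]
Express the $k$-th elementary symmetric function $e_k$ of the $z_p$ through power sums, as a sum over permutations of $k$ letters. The $j$-th power sum has size at most $(3B/Z)^{j-1}Z^j$. Therefore
\[
|k!\,e_k-Z^k|\le Z^k\Big(\prod_{i<k}\Big(1+\frac{3iB}Z\Big)-1\Big)=o(Z^k),
\]
because $k^2B=o(P)$. It follows that
\begin{equation}\label{eq:large}
\Big|\sum_{n\in\mathcal N}\lambda_\Pi(n)\Big|=|e_k|\ge T^{-o(1)}\#\mathcal N .
\end{equation}

Let $\mathcal G$ be the set of the $\Pi$ so obtained on one of the groups $\GL_3$, $\GL_4$. By \S\ref{ss:L} it suffices to bound $\#\mathcal G$. Two of the four archimedean parameters of $\phi\boxtimes\phi'$ are bounded. So for $\Pi,\Pi'\in\mathcal G$, in either case, $L(s,\Pi\times\widetilde\Pi')$ has conductor $\ll T^{12}(1+|s|)^{16}$. Take a smooth compactly supported $W\ge0$ on $[0,\infty)$ that equals $1$ on $[0,1]$. Moving the Mellin integral to $\Re s=\eps$ and using convexity, we get
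\[
\sum_n\lambda_{\Pi\times\widetilde\Pi'}(n)W(n/X)\lesssim X\,\mathbf 1_{\Pi=\Pi'}+T^6 .
\]
By Cauchy's identity for Schur functions, each matrix $(\lambda_{\Pi\times\widetilde\Pi'}(n))_{\Pi,\Pi'}$ is positive semi-definite. For squarefree $n$ its entries are $\lambda_\Pi(n)\overline{\lambda_{\Pi'}(n)}$. Duality, as in \cite{DK,JL}, then gives
\[
\sum_{\Pi\in\mathcal G}\Big|\sum_{n\in\mathcal N}\lambda_\Pi(n)\Big|^2\lesssim(X+T^6\#\mathcal G)\,\#\mathcal N .
\]
With \eqref{eq:large} this yields $T^{6+\eta}\#\mathcal G\lesssim X+T^6\#\mathcal G$. Hence $\#\mathcal G\lesssim XT^{-6-\eta}\lesssim T^{(6+\eta)/(\alpha-1)}$. Since $\eta$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
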